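# A short proof of the Dahan–Amin–Jaillet theorem on probability distributions over posets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dahan, Amin and Jaillet proved that a finite poset has a random subset with prescribed marginals that meets every maximal chain with at least a prescribed probability, provided the data satisfy the union bound and a conservation law. We give a formula for such a random subset and verify it with one exchange of chains and a telescoping sum. The formula also yields their sharper theorem on the minimum total weight. A separate short argument proves Matuschke's extension to abstract networks, with a distribution supported on linearly many sets.

## 1. Introduction

### The theorem

Let $X$ be a finite nonempty poset and $\mathcal C$ its set of maximal chains. These are the upward paths in the Hasse diagram from a minimal to a maximal element. For $y\in C\in\mathcal C$, write $C_{<y}=\{x\in C:x<y\}$, and define $C_{\le y}$, $C_{>y}$, $C_{\ge y}$ likewise. If $C,D\in\mathcal C$ both contain $y$, then
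$$C\times_y D:=C_{<y}\cup D_{\ge y}$$
is again a maximal chain.

We are given $\rho\in[0,\infty)^X$ and $\pi:\mathcal C\to\mathbb R$, and we write $\rho(A)=\sum_{x\in A}\rho_x$. The hypotheses are the *union bound*
$$\pi(C)\le\rho(C)\qquad(C\in\mathcal C)\tag{U}$$
and the *conservation law*
$$\pi(C)+\pi(D)=\pi(C\times_yD)+\pi(D\times_yC)\qquad(C,D\in\mathcal C,\ y\in C\cap D).\tag{C}$$
Put $W=\max\{\max_x\rho_x,\ \max_C\pi(C)\}$.

**Theorem A** (Dahan, Amin and Jaillet [1, Theorems 1 and 2]). *Let $\rho\in[0,1]^X$ and $\pi:\mathcal C\to(-\infty,1]$ satisfy (U) and (C).*

*(i) There is a random set $S\subseteq X$ with $\Pr[x\in S]=\rho_x$ for all $x\in X$ and $\Pr[S\cap C\ne\emptyset]\ge\pi(C)$ for all $C\in\mathcal C$.*

*(ii) The minimum of $\sum_{S\subseteq X}\sigma_S$ over all $\sigma\ge0$ satisfying*
$$\sum_{S\ni x}\sigma_S=\rho_x\quad(x\in X),\qquad \sum_{S:\,|S\cap C|\ge2}\sigma_S\,(|S\cap C|-1)\le\rho(C)-\pi(C)\quad(C\in\mathcal C)\tag{Q}$$
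*equals $W$.*

Both parts are used in [1] to characterize the equilibria of a network interdiction game.

### Previous proofs

We know of three routes to the existence statement.

1. The original proof [1] builds the distribution one set at a time, each time taking the minimal elements of an auxiliary poset generated by the currently tight chains. It needs a four-part loop invariant, a domination lemma for discarded chains, and separate arguments for termination, feasibility and optimality.

2. Matuschke [2] first treats affine requirements $\pi(P)=1-\sum_{e\in P}\mu_e$ with $\mu\ge 0$. One of his proofs uses the weak max-flow/min-cut property. Another assigns each element an interval, positioned by shortest-path distances for $\rho+\mu$, and selects the elements whose intervals contain a uniform random point. A separate representation theorem then reduces (C) to the affine case. Çela, Klinz, Lendl, Woeginger and Wulf [4] found an equivalent representation theorem independently.

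3. Matuschke [3] streamlines the iterative method of [1] and extends the result to abstract networks under a weak conservation law. This proof uses a dominance order on paths, the existence of "admissible support candidates", loop invariants, a termination bound, a backward induction, and a final correction of the marginals.

### What is new

We borrow from [2] the idea of sampling intervals at a random point. Our contribution is a formula for the intervals directly in terms of $\pi$ and $\rho$, with a direct proof that it works. Let $\lambda$ denote length (Lebesgue measure).

**Theorem 1.** *Let $\rho\in[0,\infty)^X$ and $\pi:\mathcal C\to\mathbb R$ satisfy (U) and (C). For $x\in X$ put*
$$b_x=\max\Big\{\rho_x,\ \max_{D\in\mathcal C,\ D\ni x}\big(\pi(D)-\rho(D_{>x})\big)\Big\},\qquad a_x=b_x-\rho_x,\qquad I_x=[a_x,b_x).\tag{1}$$
*Then $I_x\subseteq[0,W)$, $\lambda(I_x)=\rho_x$, and*
$$\lambda\Big(\bigcup_{x\in C}I_x\Big)\ge\pi(C)\qquad\text{for every }C\in\mathcal C.$$

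Section 2 proves this and deduces both parts of Theorem A, using no outside result. Unlike routes 1 and 3, it has no iterative procedure to analyse. Unlike route 2, it needs no affine representation of $\pi$. Each of (U) and (C) is invoked at exactly one place.

The later sections are not needed for Theorem A. Section 3 records some consequences of the formula. Section 4 proves the interval statement for abstract networks under the weak conservation law. For abstract networks, to our knowledge, it was previously known only for affine requirements [2].

## 2. The proof

The intervals along a chain may leave gaps. At each gap, we show that replacing the lower part of the chain raises $\pi$ by at least the length of the gap. The right endpoint of the chain's last interval bounds how far $\pi$ can rise, so it bounds the total length of the gaps.

**Proof of Theorem 1.** By (1), $\rho_x\le b_x\le W$, which gives the first two claims.

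Fix a maximal chain $C=\{x_1<\dots<x_n\}$, and write $a_i,b_i$ for $a_{x_i},b_{x_i}$. Since $x_1$ is minimal in $X$, (U) gives $\pi(D)-\rho(D_{>x_1})\le\rho_{x_1}$ for every maximal chain $D\ni x_1$. Hence $a_1=0$. Let
$$p_i=\max\{\pi(E):E\in\mathcal C,\ E\supseteq\{x_i,\dots,x_n\}\}.$$
Then
$$\pi(C)=p_1\le p_2\le\dots\le p_n\le b_n,$$
where the last inequality follows from (1) because $x_n$ is maximal in $X$. We claim that
$$a_{i+1}-b_i\le p_{i+1}-p_i\qquad(1\le i<n).\tag{2}$$

This is clear if $a_{i+1}=0$. Otherwise put $y=x_{i+1}$. By (1), some maximal chain $D\ni y$ has $\pi(D)=a_{i+1}+\rho(D_{\ge y})$. Let $E$ attain $p_i$, and exchange $D$ and $E$ at $y$:

- The chain $D\times_yE$ contains $x_{i+1},\dots,x_n$, so $\pi(D\times_yE)\le p_{i+1}$.
- The chain $E\times_yD$ contains $x_i$. Its part above $x_i$ is $D_{\ge y}$, because no element lies strictly between $x_i$ and $y$. So $\pi(E\times_yD)\le b_i+\rho(D_{\ge y})$ by (1).

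Now (C) gives
$$a_{i+1}+\rho(D_{\ge y})+p_i=\pi(D)+\pi(E)\le p_{i+1}+b_i+\rho(D_{\ge y}),$$
which is (2).

Suppose $t\in[0,b_n)$ lies in none of the intervals $[a_i,b_i)$. Take the largest $i$ with $a_i\le t$, which exists since $a_1=0$. Then $t\ge b_i$, so $i<n$ and $t\in[b_i,a_{i+1})$. By (2) and $p_i\le p_{i+1}$, each possibly empty gap $[b_i,a_{i+1})$ has length at most $p_{i+1}-p_i$. Therefore
$$\lambda\Big(\bigcup_{x\in C}I_x\Big)\ \ge\ b_n-\sum_{i=1}^{n-1}(p_{i+1}-p_i)\ =\ b_n-p_n+p_1\ \ge\ \pi(C).\qquad\blacksquare$$

**Proof of Theorem A.** Put $S(t)=\{x:t\in I_x\}$. This set meets $C$ exactly when $t\in\bigcup_{x\in C}I_x$.

(i) Since $W\le1$, take $S=S(t)$ with $t$ uniform in $[0,1)$.

(ii) The equalities in (Q) imply $\sum_S\sigma_S|S\cap C|=\rho(C)$. Given them, the inequality for $C$ in (Q) is therefore equivalent to
$$\sum_{S:\,S\cap C\neq\emptyset}\sigma_S\ge\pi(C).$$
So the total weight of a feasible $\sigma$ is at least every $\rho_x$ and every $\pi(C)$, and hence at least $W$. By Theorem 1, $\sigma_S=\lambda\{t\in[0,W):S(t)=S\}$ is feasible, and its total weight is $W$. $\blacksquare$

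## 3. Remarks on the formula

**An example.** Let $X=\{u,v,w\}$ with maximal chains $\{u<w\}$ and $\{v<w\}$, whose requirements are $1$ and $0.7$. Let $(\rho_u,\rho_v,\rho_w)=(0.5,0.2,0.5)$. Then $I_u=[0,0.5)$, $I_v=[0,0.2)$ and $I_w=[0.5,1)$. The chain $\{v,w\}$ leaves the gap $[0.2,0.5)$. Its length is exactly the increase in $\pi$ obtained by replacing $v$ with $u$.

**Support.** The set $S(t)$ changes only at interval endpoints, so the distribution is supported on at most $2|X|+1$ sets. Also $\Pr[S=\emptyset]\ge1-W$, which is the consequence of part (ii) needed for the game in [1].

**Integrality.** If $\rho$ and $\pi$ in Theorem 1 are integral, so are all endpoints. Each $x$ then lies in exactly $\rho_x$ of the sets $S(0),\dots,S(W-1)$, and each maximal chain $C$ meets at least $\pi(C)$ of them. For $\rho\equiv1$ and $\pi(C)=|C|$, the number $b_x$ is the height of $x$, and we recover Mirsky's partition into antichains [6].

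**Affine requirements.** Suppose $\pi(C)=\alpha-\sum_{x\in C}\beta_x$ with arbitrary real $\alpha$ and $\beta_x$, as in [1, Section 4]. The parts of $D$ below and above $x$ in (1) can be chosen independently. Hence $b_x=\max\{\rho_x,\ \alpha-\ell_x-u_x\}$, where
$$\ell_x=\beta_x+\min_{y\text{ covered by }x}\ell_y,\qquad u_x=\min_{y\text{ covering }x}(\beta_y+\rho_y+u_y),$$
and an empty minimum is $0$. Two passes over the Hasse diagram thus compute all intervals with linearly many arithmetic operations. This replaces Algorithm 2 of [1], in the same spirit as the shortest-path computation in [2].

## 4. Abstract networks

An *abstract network*, introduced by Hoffman [5], consists of a finite set $X$ and a family $\mathcal P$ of subsets of $X$, called paths. We take both to be nonempty. Each path $P$ has its own linear order, and $P_{<x}$, $P_{>x}$ and so on now refer to that order. For all $P,Q\in\mathcal P$ and $x\in P\cap Q$, there is a specified path
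$$P\times_xQ\subseteq P_{\le x}\cup Q_{>x},$$
whose order need not agree with those of $P$ and $Q$. The simple $s$–$t$ paths of an arbitrary digraph are an example. The *weak conservation law* is the supermodular inequality
$$\pi(P)+\pi(Q)\le\pi(P\times_xQ)+\pi(Q\times_xP)\qquad(P,Q\in\mathcal P,\ x\in P\cap Q).\tag{C$'$}$$
We read (U) and the definition of $W$ with $\mathcal P$ in place of $\mathcal C$.

Matuschke [3] proved the analogue of Theorem A(i) under (U) and (C′). The argument of Section 2 does not apply directly, since an exchange may now delete or reorder elements. We instead place the intervals greedily, in the manner of Dijkstra's algorithm, which was adapted to abstract networks in [2]. Exchanging paths at a first unused element also occurs in [1, 3].

**Theorem 2.** *Let $(X,\mathcal P)$ be an abstract network, and let $\rho\in[0,\infty)^X$ and $\pi:\mathcal P\to\mathbb R$ satisfy (U) and (C′). Then there are intervals $I_x\subseteq[0,W)$ of length $\rho_x$ such that $\lambda(\bigcup_{x\in P}I_x)\ge\pi(P)$ for every $P\in\mathcal P$.*

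**Proof.** Start with $A_0=\emptyset$. For $k=0,1,\dots$, put
$$t_k=\max\Big\{0,\ \max_{P\in\mathcal P}\big(\pi(P)-\rho(P\cap A_k)\big)\Big\}.$$
If $t_k=0$, stop and set $N=k$. Otherwise let $Q_k$ attain the maximum. By (U), $Q_k\not\subseteq A_k$. Let $x_k$ be the first element of $Q_k$ outside $A_k$, and set
$$A_{k+1}=A_k\cup\{x_k\},\qquad J_{x_k}=\big[\max\{0,\,t_k-\rho_{x_k}\},\ t_k\big).$$
Put $J_x=\emptyset$ for the elements never chosen. Clearly $N\le|X|$ and $W\ge t_0\ge\dots\ge t_N=0$.

We show by strong induction on $k\le N$ that every path $P$ satisfies
$$\pi(P)\le m_k(P):=\lambda\Big([0,t_k)\cup\bigcup_{z\in P}J_z\Big).\tag{3}$$

If $P\cap A_k=\emptyset$, which includes the case $k=0$, then $\pi(P)\le t_k\le m_k(P)$.

Otherwise let $x$ be the last element of $P\cap A_k$ in the order of $P$. Then $x=x_j$ for some $j<k$. Put $Q=Q_j$ and $r=\rho(Q_{>x}\cap A_j)$. We have
$$\begin{aligned}
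\pi(Q)&=t_j+\rho(Q_{<x})+r,\\
\pi(Q\times_xP)&\le t_k+\rho(Q_{<x})+\rho_x,\\
\pi(P\times_xQ)&\le m_j(P\times_xQ)\le m_j(P)+r.
\end{aligned}$$
The first line holds by the choice of $Q_j$ and $x_j$. The second follows from the definition of $t_k$, since $P_{>x}\cap A_k=\emptyset$. The third uses the induction hypothesis, the inclusion $P\times_xQ\subseteq P\cup Q_{>x}$, and the fact that $J_z\subseteq[0,t_j)$ for every $z\notin A_j$.

Substituting into (C′) gives $\pi(P)\le m_j(P)-g$, where $g=t_j-\rho_x-t_k$. By induction we also have $\pi(P)\le m_j(P)$. Since $x\in P$, a point counted in $m_j(P)$ but not in $m_k(P)$ lies in $[t_k,t_j)\setminus J_x$, a set of length $\max\{g,0\}$. Hence
$$\pi(P)\le m_j(P)-\max\{g,0\}\le m_k(P),$$
which proves (3).

For $k=N$, (3) says $\pi(P)\le\lambda(\bigcup_{z\in P}J_z)$. Take $I_x=J_x$ if $\lambda(J_x)=\rho_x$, and otherwise take $I_x=[0,\rho_x)\supseteq J_x$. $\blacksquare$

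The deduction of Theorem A from Theorem 1 applies verbatim. So both parts of Theorem A hold for abstract networks under (U) and (C′), with support of size at most $2|X|+1$.

Each step above finds a most violated inequality of (U) for the vector that equals $\rho$ on $A_k$ and $0$ elsewhere, or finds that none is violated. This is the oracle used in [3]. Our construction calls it at most $|X|+1$ times, whereas the bound in [3] is $\binom{|X|}{2}+|X|$ iterations.
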